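# THE FALSE DISCOVERY PROPORTION OF ANY SELECTION RULE CAN BE ESTIMATED

Claude

*Autonomous unpublished manuscript*

Genovese and Wasserman [*Ann. Statist.* **32** (2004) 1035–1061] showed how to bound the unobserved false discovery proportion (FDP) when independent $p$-values are thresholded. We show that, for Gaussian test statistics with known correlation, the realized FDP of an *arbitrary* selection rule can be bounded with confidence. The bound is asymptotically exact when the rule makes enough discoveries and the nonzero means are not too small. The rule is applied to the original data and need not be continuous or stable. Our estimator reruns it along a random walk that starts at the data. Without sparsity, such inference is possible if and only if the largest eigenvalue of the correlation matrix is $o(m)$, where $m$ is the number of tests. For independent tests the rule may be chosen, after seeing the data, from any $L$ candidates if and only if $\log L=o(\sqrt m)$. With $k$ signals, about $k^{3/4}$ discoveries suffice and $k^{2/3}$ do not.

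*Key words and phrases.* Multiple testing, false discovery proportion, confidence envelope, post-selection inference.

**Notation index**

| Symbol | Description | Section |
|---|---|---|
| $m,\ k,\ s$ | Number of tests; bounds on the numbers of signals and discoveries | 2.1, 2.2 |
| $\lambda,\ \kappa$ | Largest eigenvalue and root mean square entry of $\Sigma$ | 2.1 |
| $V,\ \Gamma$ | Number and proportion of false discoveries | 2.2 |
| $g,\ G,\ \Omega$ | Smoothed null indicator, its values at $\theta$, its bandwidth | 2.3 |
| $\Psi,\ h,\ \beta$ | Kernel, its bound, its bias | 3 |
| $A$ | Estimate of $G$ | 4 |

## 1. Introduction.

Benjamini and Hochberg (1995) proposed controlling the mean of the FDP. Genovese and Wasserman (2004) asked for inference about its realized value. They treated the FDP as a process indexed by a $p$-value threshold and built confidence envelopes for it. Discoveries are now often made by other means: a cross-validated lasso, a clustering step, a fitted spatial model. The question remains the same. How many of the reported discoveries are false?

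We recall the main approaches. Post hoc bounds hold for all sets at once [Goeman and Solari (2011), Blanchard, Neuvial and Roquain (2020), Katsevich and Ramdas (2020)]. Theorem 7.2 below shows that no such bound can be exact for every rule. Conditional inference needs a description of the selection event [Lee, Sun, Sun and Taylor (2016)] or an estimate of its probability [Liu, Markovic-Voronov and Taylor (2022)]. Randomized selection [Tian and Taylor (2018)] and knockoffs [Barber and Candès (2015)] change the analysis that is being assessed. Fan, Han and Gu (2012) estimate the realized FDP under dependence, for threshold rules.

The closest work is that of Luo, Fithian and Lei (2024). They give a conservatively biased estimator of the *expected* FDP of any rule, and bound its variance for the lasso with a block-orthogonal design. The realized FDP is a different target. A rule that switches erratically between a set of signals and a set of nulls has FDP zero or one, whatever its mean.

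We show that the realized FDP can be estimated with no regularity assumption on the rule. Perturbing the data in the direction of one randomly chosen statistic barely changes their distribution. It also yields a noisy measurement of the number of false discoveries made on the perturbed data. This says nothing directly about the original data, where the rule may return an unrelated set. We therefore repeat the perturbation to form a random walk. We then walk back toward the data, using the measurements to fit a vector of local false discovery rates. Whenever that vector is wrong about the rule's current output, the update moves it closer to the truth, so it cannot be wrong often. Successive points of the walk have nearly the same law, so it is unlikely to be wrong at the data either.

Our results are these.

1. An explicit estimator of the number of false discoveries of any rule, with a finite-sample risk bound (Theorem 4.1).
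2. A finite-sample confidence envelope for the FDP process of any ranking (Theorem 5.1). It is asymptotically exact in dense and in polynomially sparse problems. Genovese and Wasserman left the sparse regime open.
3. The exact condition on the dependence in dense problems (Corollary 5.1 and Theorem 7.1).
4. The exact order of the freedom to choose a rule after seeing independent data: $o(\sqrt m)$ bits (Theorems 6.1 and 7.2).
5. A proof that the number of discoveries must be polynomially large (Theorem 7.3).

We assume that the correlation matrix is known and that the rule can be rerun. Our constants are far too large for routine use. The exponents $2/3$ and $3/4$ for the number of discoveries do not match, and we have not closed this gap.

Several ingredients are borrowed. The Fourier approximation of the null indicator follows Jin (2008). Estimation by perturbing the data is in the tradition of Stein (1981); see Oliveira, Lei and Tibshirani (2024). Undetectable perturbations appear in sample amplification [Axelrod, Garg, Sharan and Valiant (2020)], and hidden ones in privacy auditing [Steinke, Nasr and Jagielski (2023)]. Our updates are those of multicalibration [Hébert-Johnson, Kim, Reingold and Rothblum (2018)], with the random stopping used in online-to-batch conversion [cf. Cesa-Bianchi, Conconi and Gentile (2004)]. The lower bounds use the converse of Verdú and Han (1994) and the dispersion of a noisy channel [Polyanskiy, Poor and Verdú (2010)].

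## 2. Preliminaries.

**2.1. Model.** We observe $Z\sim N(\theta,\Sigma)$ in $\mathbb R^m$, where $\Sigma$ is a known, possibly singular, correlation matrix with columns $\Sigma_j$. The $j$th null hypothesis is $\theta_j=0$. Put $U=Z-\theta$ and

$$\lambda=\lambda_{\max}(\Sigma),\qquad \kappa=\|\Sigma\|_F/m .$$

Since $\operatorname{tr}\Sigma=m$, we have $\kappa^2m\le\lambda\le\kappa m$. Thus $\lambda=o(m)$ if and only if $\kappa\to0$. Independence gives $\kappa=m^{-1/2}$.

For $1\le k\le m$, let $\Theta_k$ be the set of $\theta$ with at most $k$ nonzero coordinates, so that $\Theta_m=\mathbb R^m$. Let $\Theta_k(\mu)$ be the subset on which all nonzero coordinates have $|\theta_j|\ge\mu$.

**2.2. Rules and the FDP process.** A *rule* is any measurable map $R$ from $\mathbb R^m$ to subsets of $\{1,\dots,m\}$. A randomized rule is handled by fixing its seed. The number of false discoveries is

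$$V(R)=\#\{j\in R(Z):\theta_j=0\}.$$

A *ranking* of length $s$ is a nested sequence of rules $S_1\subset\dots\subset S_s$ with $|S_t|=t$. Its *FDP process* is $\Gamma(t)=V(S_t)/t$. Any rule with at most $s$ discoveries is covered by a ranking that lists those discoveries first.

**2.3. A smoothed null indicator.** Exact zeros cannot be distinguished from tiny effects, so some smoothing is needed. For $\Omega>0$ let

$$g(x)=\Big(\frac{\sin(\Omega x/2)}{\Omega x/2}\Big)^2=\int_{-\Omega}^{\Omega}e^{i\omega x}\nu(\omega)\,d\omega,\qquad \nu(\omega)=\frac{1-|\omega|/\Omega}{\Omega}.$$

Here $\nu$ is a probability density, and

$$\mathbb 1\{x=0\}\le g(x)\le\min\{1,\,4/(\Omega x)^2\}. \tag{1}$$

Let $G=(g(\theta_1),\dots,g(\theta_m))$. If $\theta\in\Theta_k$, then $G$ lies in the convex set

$$\mathcal C_k=\Big\{a\in[0,1]^m:\sum_j(1-a_j)\le k\Big\},$$

whose squared diameter is at most $2k$.

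**2.4. Two Gaussian facts.** For $x\in\mathbb R^m$ and bounded or nonnegative $f$,

$$\mathsf E f(Z+\Sigma x)=\mathsf E\big[f(Z)\exp(x^\top U-x^\top\Sigma x/2)\big]. \tag{2}$$

For square-integrable functions $f_j$, and for an even such function $f$,

$$\operatorname{Var}\sum_jf_j(U_j)\le\lambda\sum_j\operatorname{Var}f_j(U_j),\qquad \operatorname{Var}\frac1m\sum_jf(U_j)\le\kappa^2\operatorname{Var}f(U_1). \tag{3}$$

To see (3), expand in orthonormal Hermite polynomials. The terms of degree $n$ have covariance matrix $(\Sigma_{jj'}^n)$, whose norm is at most $\lambda$ by Schur's inequality. For even $f$ only degrees $n\ge2$ contribute, and $|\Sigma_{jj'}|^n\le\Sigma_{jj'}^2$.

We write $\mathrm{TV}$ for total variation distance. If a function takes values in an interval of length $c$, its means under two laws differ by at most $c\cdot\mathrm{TV}$.

## 3. Perturbing one statistic.

Fix $v\ge4$ and $K\ge1$. Let $\pi$ be the $N(0,\tau^2)$ density, where $\tau^2=1/(v-1)$. Define

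$$w(u)=\int e^{\eta u-\eta^2/2}\pi(\eta)\,d\eta=\frac{e^{u^2/(2v)}}{c_v},\qquad c_v=\tau\sqrt v\in\big(1,\sqrt{4/3}\,\big].$$

Direct integration gives $\mathsf Ew(U_1)=1$ and $\mathsf Ew(U_1)^2=(v-1)/\sqrt{v(v-2)}\le17/16$. Define the kernel

$$\Psi(y,\eta)=\frac{\tau}{\sqrt{2\pi}}\int_{-\Omega}^{\Omega}\int_{-K}^{K}\exp\{i\omega(y-v\eta)+i\xi\eta-\xi\omega+v\omega^2/2\}\,\nu(\omega)\,d\xi\,d\omega ,$$

and put

$$h=Ke^{K\Omega+v\Omega^2/2},\qquad \beta=e^{-K^2/(2v)} .$$

The substitution $(\omega,\xi)\mapsto(-\omega,-\xi)$ shows that $\Psi$ is real. Clearly $|\Psi|\le h$.

LEMMA 3.1. *There is a function $q$ with $|q(u)|\le\beta c_vw(u)$ such that, for all real $y$ and $u$,*

$$\int\Psi(y,\eta)e^{\eta u-\eta^2/2}\pi(\eta)\,d\eta=g(y-u)\{1-q(u)\}.$$

PROOF. The function $e^{\eta u-\eta^2/2}\pi(\eta)$ is $w(u)$ times the $N(u/v,1/v)$ density. Under that density, the exponential in $\Psi$ has mean

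$$\exp\{i\omega(y-u)+i\xi u/v-\xi^2/(2v)\}.$$

Integrating over $\omega$ and $\xi$ shows that the left side equals

$$g(y-u)\,e^{u^2/(2v)}\,\mathsf E\big[\cos(\xi u/v)\mathbb 1\{|\xi|\le K\}\big],\qquad \xi\sim N(0,v).$$

Without the indicator the last expectation is $e^{-u^2/(2v)}$. Finally, $\mathsf P\{|\xi|>K\}\le\beta$. $\square$

Now fix $T>0$ and $1\le s\le m$. Let $r:\mathbb R^m\to[0,1]^m$ be any measurable map such that

$$\sum_jr_j(z)\le s,\qquad r_j(z)=0\ \text{ whenever } |z_j|>T. \tag{4}$$

For a rule $R$ we will take $r_j(z)=\mathbb 1\{j\in R(z),\,|z_j|\le T\}$.

A *move* from $z$ produces a pair $(Y,X)$ as follows. Draw $J$ uniformly from $\{1,\dots,m\}$ and, independently, $\eta\sim\pi$. Accept with probability

$$a=\min\big\{1,\ \exp\big(z_J^2/2-(z_J+\eta)^2/2\big)\big\}.$$

On acceptance set

$$Y=z+\eta\Sigma_J,\qquad X=m\,r_J(Y)\Psi(Y_J,\eta)/a .$$

Otherwise set $Y=z$ and $X=0$. Put

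$$\delta=\sqrt{\lambda k}/m,\qquad H=h\,e^{T^2/(2v)}(m/s)^{2/v}.$$

LEMMA 3.2. *Let $\theta\in\Theta_k$ and let $(Y,X)$ be a move from $Z$. Then:*

(i) *The laws of $Y$ and $Z$ are within $\delta$ in total variation.*

(ii) *For every measurable $f$ with $|f|\le1$,*
$$\big|\mathsf E[Xf(Y)]-\mathsf E[\langle r(Z),G\rangle f(Z)]\big|\le2\beta m .$$

(iii) $\mathsf EX^2\le3msH^2$.

PROOF. (i) Condition on $J=j$. The vector $Z-Z_j\Sigma_j$ is independent of $Z_j$ and is unchanged by the move. Hence the density of $Y$ with respect to the law of $Z$ has the form $w_j(U_j)$.

The change in $Z_j$ is a Metropolis step for $N(0,1)$, so $w_j\equiv1$ if $\theta_j=0$. In general, rejected moves contribute at most $1$ to $w_j$ and accepted moves at most $w$. Thus $0\le w_j\le1+w$, and $\operatorname{Var}w_j(U_j)\le4$. The unconditional density is $m^{-1}\sum_jw_j(U_j)$, and (3) gives

$$\mathrm{TV}\le\frac1{2m}\sqrt{4\lambda k}=\delta .$$

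(ii) The factor $1/a$ cancels the acceptance probability. By (2) with $\Sigma x=\eta\Sigma_j$, and then Lemma 3.1,

$$\begin{aligned}\mathsf E[Xf(Y)]&=\sum_j\mathsf E\Big[r_j(Z)f(Z)\int\Psi(Z_j,\eta)e^{\eta U_j-\eta^2/2}\pi(\eta)\,d\eta\Big]\\&=\sum_j\mathsf E\big[r_j(Z)f(Z)G_j\{1-q(U_j)\}\big].\end{aligned}$$

The terms involving $q$ total at most $\beta c_vm$ in absolute value.

(iii) On acceptance, $1/a\le1+e^{\eta Y_J}$. The same change of measure gives

$$\mathsf EX^2\le mh^2\sum_j\mathsf E\big[r_j(Z)\{w(U_j)+w(U_j+Z_j)\}\big]\le2mh^2e^{T^2/v}\sum_j\mathsf E\big[r_j(Z)e^{U_j^2/v}\big],$$

where the last step uses (4). Apply Hölder's inequality with exponent $v/4$, noting that $\mathsf Ee^{U_j^2/4}=\sqrt2$. The last sum is then at most $s^{1-4/v}(\sqrt2\,m)^{4/v}\le\sqrt2\,s(m/s)^{4/v}$. $\square$

## 4. Estimating the number of false discoveries.

Put

$$n=\lceil1/\delta\rceil,\qquad \gamma=\frac{\sqrt{k\delta/m}}{sH}.$$

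We define random maps $A_i:\mathbb R^m\to\mathcal C_k$ recursively. Let $A_0(z)=(1,\dots,1)$. To compute $A_{i+1}(z)$, make a move $(Y,X)$ from $z$, compute $A'=A_i(Y)$ with fresh randomness, and set

$$A_{i+1}(z)=\operatorname{Proj}_{\mathcal C_k}\Big[A'+\gamma\{X-\langle r(Y),A'\rangle\}\,r(Y)\Big]. \tag{5}$$

The estimate is $A=A_{i^*}(Z)$, where $i^*$ is independent and uniform on $\{0,\dots,n-1\}$. Computing $\langle r(Z),A\rangle$ takes at most $n$ evaluations of $r$. The Appendix writes out the recursion as an algorithm.

THEOREM 4.1. *For every correlation matrix $\Sigma$, every measurable $r$ satisfying (4) and every $\theta\in\Theta_k$,*

$$\mathsf E\big(\langle r(Z),A\rangle-\langle r(Z),G\rangle\big)^2\le\varepsilon^2\equiv s\big\{8Hk^{3/4}\lambda^{1/4}+2\beta m\big\}.$$

PROOF. Write

$$D_i(z)=\langle r(z),G-A_i(z)\rangle,\qquad \rho_i=\mathsf E\|A_i(Z)-G\|^2 .$$

Both $G$ and $A_i(z)$ lie in $\mathcal C_k$, so $|D_i|\le\min(s,k)$. Then $D_i^2\le sk$, which proves the theorem if $\lambda\ge k$. Assume $\lambda<k$.

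Consider (5) at $z=Z$, and let $d=X-\langle r(Y),A'\rangle$. Projection onto $\mathcal C_k$ does not increase the distance to $G$, and $\|r(Y)\|^2\le s$. Therefore

$$\|A_{i+1}(Z)-G\|^2\le\|A_i(Y)-G\|^2-2\gamma\,d\,D_i(Y)+\gamma^2sd^2 . \tag{6}$$

The randomness in the map $A_i$ is independent of $(Z,Y,X)$. We may condition on it and apply Lemma 3.2 to functions involving $A_i$.

By part (i), the first term on the right of (6) has mean at most $\rho_i+2k\delta$. By parts (ii) and (i), respectively,

$$\mathsf E[XD_i(Y)]\ge\mathsf E[\langle r(Z),G\rangle D_i(Z)]-2\beta ms,$$

$$\mathsf E[\langle r(Y),A_i(Y)\rangle D_i(Y)]\le\mathsf E[\langle r(Z),A_i(Z)\rangle D_i(Z)]+2s^2\delta .$$

Subtracting gives

$$\mathsf E[d\,D_i(Y)]\ge\mathsf ED_i(Z)^2-2\beta ms-2s^2\delta .$$

By part (iii), $\mathsf Ed^2\le2\mathsf EX^2+2s^2\le8msH^2$. Hence

$$\rho_{i+1}\le\rho_i+2k\delta-2\gamma\big\{\mathsf ED_i(Z)^2-2\beta ms-2s^2\delta\big\}+8\gamma^2ms^2H^2 .$$

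Sum over $0\le i<n$, and use $\rho_0\le k$, $\rho_n\ge0$ and $1/n\le\delta$. This gives

$$\mathsf ED_{i^*}(Z)^2\le\frac{3k\delta}{2\gamma}+4\gamma ms^2H^2+2s^2\delta+2\beta ms .$$

The first two terms sum to $5.5\,sH\sqrt{k\delta m}=5.5\,sHk^{3/4}\lambda^{1/4}$. The third is at most $2s\sqrt{\lambda k}\le2sk^{3/4}\lambda^{1/4}$. $\square$

REMARK 4.1. The proof never compares $r(Y)$ with $r(Z)$. It compares only their laws. This is why the rule needs no stability.

REMARK 4.2. Randomness enters only through the estimator. By Jensen's inequality, replacing $A$ by $\mathsf E(A\mid Z)$ gives a nonrandomized estimator with the same bound.

## 5. Confidence envelopes for any ranking.

Let $S_1\subset\dots\subset S_s$ be a ranking, and fix $0<\alpha<1$ and an integer $1\le L\le s$. Put $t_l=\lceil ls/L\rceil$ and

$$r^l_j(z)=\mathbb 1\{j\in S_{t_l}(z),\ |z_j|\le T\}.$$

Let $A^l$ be the estimate of Section 4 for $r^l$, using the same size bound $s$ for every $l$. Define

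$$\Delta=\varepsilon\sqrt{2L/\alpha}+2me^{-T^2/2}/\alpha,$$

$$\overline V(t)=\langle r^l(Z),A^l\rangle+\Delta\qquad(t_{l-1}<t\le t_l).$$

THEOREM 5.1. *For every ranking and every $\theta\in\Theta_k$, with probability at least $1-\alpha$,*

$$V(S_t)\le\overline V(t)\le V(S_t)+\frac sL+2\Delta+\sum_{j\in S_s,\ \theta_j\ne0}g(\theta_j)\qquad\text{for all }t\le s. \tag{7}$$

*In particular, $\overline\Gamma(t)=\min\{1,\overline V(t)/t\}$ is a $1-\alpha$ confidence envelope for $\Gamma$.*

PROOF. By Theorem 4.1 and Chebyshev's inequality, with probability at least $1-\alpha/2$ all $L$ errors $|\langle r^l(Z),A^l-G\rangle|$ are at most $\varepsilon\sqrt{2L/\alpha}$. By Markov's inequality, with probability at least $1-\alpha/2$ at most $2me^{-T^2/2}/\alpha$ nulls have $|Z_j|>T$.

On both events, (1) gives $V(S_t)\le V(S_{t_l})\le\overline V(t)$ for $t_{l-1}<t\le t_l$. For the upper bound, $\langle r^l(Z),G\rangle$ is at most $V(S_{t_l})$ plus the sum in (7). Also $V(S_{t_l})-V(S_t)\le t_l-t\le s/L$. $\square$

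With $k=m$ the envelope is valid for every $\theta\in\mathbb R^m$. For a ceiling $c$, the largest $t$ with $\overline\Gamma(t)\le c$ is a confidence threshold in the sense of Genovese and Wasserman (2004).

COROLLARY 5.1. *Let $m\to\infty$, and suppose that one of the following holds:*

(a) *$k=s=m$ and $\lambda=o(m)$;*

(b) *$s\ge m^ck^{3/4}\lambda^{1/4}$ for a fixed $c>0$.*

*Then the tuning constants and a sequence $\alpha\to0$ can be chosen, independently of the ranking, so that for each fixed $\mu>0$,*

$$\max_{t\le s}|\overline V(t)-V(S_t)|=o_P(s)$$

*uniformly over all rankings and all $\theta\in\Theta_k(\mu)$.*

PROOF. By (1), the sum in (7) is at most $4s/(\Omega\mu)^2$. It therefore suffices to arrange that $\Omega\to\infty$, $L\to\infty$ and $\Delta=o(s)$.

(a) Take $v=4$. For fixed $K,T,\Omega$,
$$\varepsilon^2/m^2=8H(\lambda/m)^{1/4}+2\beta\to2\beta .$$
Given $\Omega$, $L$ and $\alpha$, we can thus make $\limsup\Delta/m$ as small as we wish by taking $K$ and $T$ large. A diagonal argument finishes this case.

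(b) Necessarily $c\le1$. Take
$$v=16/c,\qquad T^2=4\log m,\qquad K^2=4v\log m,\qquad \Omega=c'\sqrt{\log m},$$
with $c'>0$ so small that $K\Omega+v\Omega^2/2\le(c/8)\log m$. Then $\beta=m^{-2}$, and $H\le Km^{3c/8}\le m^{c/2}$ for large $m$. Hence $\varepsilon^2/s^2\le10m^{-c/2}$. With $L=\lceil m^{c/6}\rceil$ and $\alpha=1/\log m$, we get $\Delta/s=O(m^{-c/6}\sqrt{\log m})$. $\square$

In case (b) the proof allows $\mu\to0$, provided that $\mu^2\log m\to\infty$. If $\lambda$ is bounded and $s$ is of order $k$, case (b) covers every sparsity level $k\ge m^{c''}$ with $c''>0$.

EXAMPLE 1. In a Gaussian linear model with full-rank design and known variance, let $Z$ be the standardized least squares estimate. The residuals are independent of $Z$, their law is free of $\theta$, and they can be held fixed. Any variable selection method, including its tuning by cross-validation, is then a rule. Here $\lambda$ is at most the condition number of the Gram matrix.

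EXAMPLE 2. For an image on a growing grid with stationary noise whose correlations tend to zero, $\kappa\to0$. Case (a) then applies to any segmentation method that selects a positive fraction of the voxels, with no model for the signal.

## 6. Choosing the rule after seeing the data.

The union bound in Theorem 5.1 pays a power of $L$. We now pay only a power of $\log L$, and obtain one vector $A$ that serves all the rules. Let $r^1,\dots,r^L:\mathbb R^m\to[0,1]^m$ be arbitrary measurable maps, let $\theta\in\mathbb R^m$, and put $\ell=1+\log(2L)$.

A *batch move* from $z$ draws $b$ independent pairs $(J_t,\eta_t)$ as in Section 3, accepts them all, and returns

$$Y=z+\sum_{t=1}^b\eta_t\Sigma_{J_t},\qquad X_l=\frac mb\sum_{t=1}^br^l_{J_t}(Y)\Psi(Y_{J_t},\eta_t).$$

Let $P$ be the joint law of $Y$ and the pairs when $z=Z$. In this section write $U=Y-\theta$ and $\bar w=m^{-1}\sum_jw(U_j)$. Let $Q$ be the law under which $Y\sim N(\theta,\Sigma)$ and, given $Y$, the pairs are i.i.d. with density

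$$\frac{e^{\eta U_j-\eta^2/2}\pi(\eta)}{m\bar w}\qquad\text{at }(j,\eta).$$

LEMMA 6.1. $\mathrm{TV}(P,Q)\le b\kappa/2$.

PROOF. By (2),

$$\frac{dP}{dQ}=e^{-W}\bar w^{\,b},\qquad W=\sum_{t<t'}\eta_t\eta_{t'}\Sigma_{J_tJ_{t'}} .$$

Since $(1-e^{-x})_+\le\min(1,x_+)$,

$$\mathrm{TV}(P,Q)=\mathsf E_P\Big(1-\frac{dQ}{dP}\Big)_+\le\mathsf E_P|W|+\mathsf E_P\min\{1,b(\bar w-1)_+\}.$$

We have $\mathsf E_PW^2=\binom b2\tau^4\kappa^2$ and $\tau^2\le1/3$, so the first term is at most $b\kappa/4$.

By (3), $\operatorname{Var}_Q\bar w\le\kappa^2/16$, and hence $\mathsf E_Q(\bar w-1)_+\le\kappa/8$. Adding a single term $\eta\Sigma_J$ to $Z$ gives a law with density $\bar w$, so it changes the law by at most $\kappa/8$. Convolution does not increase total variation. The laws of $Y$ under $P$ and $Q$ therefore differ by at most $b\kappa/8$. The second term is thus at most $b\kappa/8+b\kappa/8$. $\square$

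Take $b=\lceil h\sqrt{\ell/\kappa}\,\rceil$ and $n=\lceil\kappa^{-1/2}\rceil$. Define $A_i$ and $A=A_{i^*}(Z)$ as before, with a batch move in place of a move and with the following update. Choose $l$ to maximize the absolute value of $d_l=X_l-\langle r^l(Y),A'\rangle$, and set

$$A_{i+1}(z)=\operatorname{Proj}_{[0,1]^m}\big[A'+(d_l/m)\,r^l(Y)\big].$$

THEOREM 6.1. *For every $\Sigma$, every $r^1,\dots,r^L$ and every $\theta\in\mathbb R^m$,*

$$\mathsf E\max_{l\le L}\langle r^l(Z),A-G\rangle^2\le m^2\big\{64h\sqrt{\kappa\ell}+60\beta^2\big\}.$$

PROOF. Let $\mathcal E=\max_l|X_l-\langle r^l(Y),G\rangle|$. Under $Q$ and given $Y$, each $X_l$ is an average of $b$ i.i.d. terms bounded by $mh$. Hoeffding's inequality and a union bound give

$$\mathsf E_Q\max_l\{X_l-\mathsf E_Q(X_l\mid Y)\}^2\le2m^2h^2\ell/b .$$

By Lemma 3.1,
$$\mathsf E_Q(X_l\mid Y)=\bar w^{-1}\sum_jr_j^l(Y)G_j\{1-q(U_j)\}.$$
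Since $\bar w\ge1/c_v$, this differs from $\langle r^l(Y),G\rangle$ by at most $c_vm(|\bar w-1|+\beta)$. Consequently

$$\mathsf E_Q\mathcal E^2\le m^2\{4h^2\ell/b+2\kappa^2+6\beta^2\}. \tag{8}$$

Put $D_i(z)=\max_l|\langle r^l(z),G-A_i(z)\rangle|$. For the chosen $l$, let $x=\langle r^l(Y),G-A'\rangle$. Then $|d_l-x|\le\mathcal E$, and maximality gives $D_i(Y)\le|x|+2\mathcal E$. Hence $x^2\ge D_i(Y)^2/2-4\mathcal E^2$, and

$$\begin{aligned}\|A_{i+1}-G\|^2&\le\|A'-G\|^2+\frac{(d_l-x)^2-x^2}{m}\\&\le\|A'-G\|^2-\frac{D_i(Y)^2}{2m}+\frac{5\mathcal E^2}{m}.\end{aligned}$$

The left side lies in $[0,m]$. It is a function of $Y$, the pairs and the independent randomness in $A_i$. Its mean under $P$ therefore exceeds its mean under $Q$ by at most $mb\kappa/2$. Under $Q$, the vector $Y$ has the law of $Z$. With $\rho_i$ as before,

$$\rho_{i+1}\le\rho_i-\frac{\mathsf ED_i(Z)^2}{2m}+\frac{5\mathsf E_Q\mathcal E^2}{m}+\frac{mb\kappa}2 .$$

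Sum over $i<n$, and use $\rho_0\le m$ and (8):

$$\mathsf ED_{i^*}(Z)^2/m^2\le2/n+b\kappa+40h^2\ell/b+20\kappa^2+60\beta^2 .$$

The first four terms are at most $2$, $2$, $40$ and $20$ times $h\sqrt{\kappa\ell}$. $\square$

COROLLARY 6.1. *Suppose that $\kappa\log(2L)\to0$. For any rules $R_1,\dots,R_L$ there is a statistic $A\in[0,1]^m$ such that, for each $\mu>0$ and uniformly over $\Theta_m(\mu)$,*

$$\max_{l\le L}\Big|\sum_{j\in R_l(Z)}A_j-V(R_l)\Big|=o_P(m).$$

PROOF. Let $r^l$ be the indicator vector of $R_l$. Let $K$ and $\Omega$ grow so slowly that $h\sqrt{\kappa\ell}\to0$, and apply Theorem 6.1 and (1). $\square$

The $A_j$ thus act as local false discovery rates for all $L$ rules at once, without a prior. Markov's inequality turns Theorem 6.1 into simultaneous upper confidence bounds valid on all of $\mathbb R^m$. Under independence the condition is $\log L=o(\sqrt m)$.

REMARK 6.1. Theorem 6.1 uses only that $g$ takes values in $[0,1]$ and is the Fourier transform of a measure on $[-\Omega,\Omega]$ with total variation at most one. Take $g(x)=(1+\sin\Omega x)/2$ with $\Omega$ small. For bounded $\theta$ and $\kappa\to0$, it follows that $\sum_{j\in R(Z)}\theta_j$ can also be estimated to within $o_P(m)$, for any rule $R$.

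## 7. Limits to estimation.

In this section an estimator may be randomized and may have complete knowledge of the rules. The bounds also apply to envelopes, since an asymptotically exact envelope is a consistent estimator.

**7.1. Dependence.**

THEOREM 7.1. *For every $\Sigma$ and $\mu>0$ there is a fixed set $S$ with $|S|\ge\kappa^2m/2$ such that every estimator $\widehat V$ satisfies*

$$\sup_{\theta\in\Theta_m(\mu)}\mathsf P_\theta\{|\widehat V-V(S)|\ge|S|/2\}\ge\Phi\big(-\mu/(\sqrt2\,\kappa)\big).$$

PROOF. Let $x$ be a top eigenvector of $\Sigma$ with $\|x\|^2=\lambda$. Then $x_j^2\le\Sigma_{jj}=1$, and $x$ has Mahalanobis length one. Since $\lambda\ge\kappa^2m$, the set $S=\{j:x_j^2\ge\kappa^2/2\}$ has at least $\kappa^2m/2$ elements.

Put $c=\sqrt2\,\mu/\kappa$. Let $\theta_j=cx_j$ on $S$ and $\theta_j=\mu+c$ elsewhere, and let $\theta'=\theta-cx$. Both vectors lie in $\Theta_m(\mu)$. We have $V(S)=0$ under $\theta$ and $V(S)=|S|$ under $\theta'$. Every test between them has an error probability of at least $\Phi(-c/2)$. $\square$

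Hence the condition $\lambda=o(m)$ in Corollary 5.1(a) is necessary for every sequence of correlation matrices.

**7.2. The number of rules.** From now on $\Sigma=I$. Let $x$ be uniform on $\{0,1\}^d$ and let $z=x+N(0,I_d)$, with marginal density $p$. Put

$$\iota(x,z)=\log\{\phi_d(z-x)/p(z)\},$$

where $\phi_d$ is the standard normal density. This is a sum of $d$ i.i.d. terms, with mean $\mathcal I>0$ and variance $\sigma^2>0$. The mean is the mutual information of one coordinate. The input has variance $1/4$, so $\mathcal I\le\frac12\log(5/4)$.

Draw a *code* of $M=\lceil e^{d\mathcal I}\rceil$ independent uniform words. Call it *separated* if $\#\{j:x_j=1,\,x_j'=0\}\ge d/100$ for every ordered pair of its words. This count is Binomial$(d,1/4)$, so Chernoff's bound shows that a pair fails with probability at most $e^{-0.24d}$. As $M^2\le4(5/4)^d$, the code is separated with probability at least $1-4e^{-d/100}$.

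Suppose the mean vector is a word of a separated code. The support of that word contains no nulls, while the support of any other word contains at least $d/100$.

THEOREM 7.2. *Let $\Sigma=I$ and $a>0$. There is $c>0$ such that, for all large $m$, there are $L=\lceil e^{a\sqrt m}\rceil$ rules for which all estimators satisfy*

$$\sup_{\theta\in\{0,1\}^m}\mathsf P_\theta\Big\{\max_{l\le L}|\widehat V_l-V(R_l)|\ge m/200\Big\}\ge c .$$

PROOF. Take $d=m$ and $t=m^{1/4}$. Let $\theta$ be a uniformly chosen word of the code, and write $\iota=\iota(\theta,Z)$. Let $R_l(Z)$ be the support of the word with the $l$th largest likelihood. Call these $L$ words the list.

First average over codes. Another word $x'$ satisfies $\mathsf E(e^{\iota(x',Z)}\mid\theta,Z)=1$. Given $(\theta,Z)$, the expected number of other words at least as likely as $\theta$ is therefore at most $Me^{-\iota}$. By Markov's inequality and the central limit theorem,

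$$\mathsf P\{\theta\in\text{list}\}\ge\mathsf P\{\iota\ge\log(M/L)+t\}-e^{-t}\to\Phi(a/\sigma),$$

whereas $\mathsf P\{\iota>\log M-t\}\to1/2$. Put $c=\{\Phi(a/\sigma)-1/2\}/2$. For large $m$ there is then a separated code for which

$$\mathsf P\{\theta\in\text{list}\}-\mathsf P\{\iota>\log M-t\}-e^{-t}\ge c. \tag{9}$$

Fix this code. Any decoder $\hat\theta$ satisfies the Verdú–Han bound

$$\mathsf P\{\hat\theta=\theta,\ \iota\le\log M-t\}\le\frac1M\sum_x\int Me^{-t}p(z)\,\mathsf P\{\hat\theta=x\mid z\}\,dz=e^{-t}.$$

Let $\hat\theta$ be the listed word with the smallest $\widehat V_l$. By separation, it is correct whenever $\theta$ is in the list and all errors are below $m/200$. The probability of a larger error is thus at least $\mathsf P\{\theta\in\text{list}\}-\mathsf P\{\hat\theta=\theta\}$. By (9), this is at least $c$. $\square$

Together with Corollary 6.1, this shows that under independence all families of $L$ rules can be handled if and only if $\log L=o(\sqrt m)$.

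**7.3. The number of discoveries.**

THEOREM 7.3. *Let $\Sigma=I$. There are constants $c>0$ and $d_0$ such that, whenever $d_0\le d\le k\le m$, some rule with $d/100\le|R|\le d$ satisfies, for every estimator,*

$$\sup_{\theta\in\Theta_k\cap\{0,1\}^m}\mathsf P_\theta\{|\widehat V-V(R)|\ge d/200\}\ge c\min\{1,\,k/d^{3/2}\}.$$

PROOF. Put the uniform prior on a code of length $d$. Call a word *doubtful* at $z$ if its posterior probability lies in $[c_0,1-c_0]$. We first show that, for some $c_0>0$ and all large $d$, there is a separated code with

$$\mathsf P\{\text{some word is doubtful}\}\ge1/(16\sqrt d). \tag{10}$$

Draw the code at random. Let $x$ be the true word, $\iota=\iota(x,z)$, and let $\Lambda$ be the sum of $e^{\iota(x',z)}$ over the other words. The posterior probability of $x$ is $e^\iota/(e^\iota+\Lambda)$. We use three facts.

- Since $\mathsf E\Lambda=M-1$, we have $\mathsf P\{\Lambda>10M\}\le1/10$.
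- The quantity $(e^\iota+\Lambda)/M$ is the ratio of the density of $z$ given the code to $p$. It is therefore at most $1/10$ with probability at most $1/10$.
- By the central limit theorem, $\mathsf P\{e^\iota\le M/20\}\to1/2$.

Together they give $\mathsf P\{M/20\le\Lambda\le10M\}\ge1/4$ for large $d$.

Now condition on $z$ and the other words. This fixes $\Lambda$. The letters of $x$ remain independent, so $\iota$ is a sum of $d$ independent terms. Their conditional moments are functions of the i.i.d. variables $z_j$. By the central limit theorem and the law of large numbers, there is a constant $C$ for which the following hold with probability at least $7/8$:

- the conditional mean of $\iota$ is within $C\sqrt d$ of $\log M$;
- its conditional variance lies in $[d/C,Cd]$;
- the conditional third absolute central moments of the terms sum to at most $Cd$.

With probability at least $1/8$, both these bounds and the bounds on $\Lambda$ hold. The Berry–Esseen theorem then gives, for each fixed $y$ and all large $d$,

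$$\mathsf P\{|\iota-\log\Lambda|\le y\mid z,\text{ other words}\}\ge(c_1y-C_1)/\sqrt d,$$

where $c_1,C_1>0$ depend only on $C$. Take $y=(1+C_1)/c_1$ and $c_0=1/(1+e^y)$. The true word is then doubtful with probability at least $1/(8\sqrt d)$, averaged over codes. Nonseparated codes have exponentially small probability, so (10) follows.

Fill $\lfloor k/d\rfloor$ disjoint blocks of $\theta$ with independent uniform words of this code, and set the other coordinates to zero. Let $R$ be the support of the first doubtful word in the first block that has one. If no block has one, let $R=\{1,\dots,d\}$. Separation gives $|R|\ge d/100$.

By (10), a doubtful word exists with probability at least $1-\exp\{-k/(32d^{3/2})\}$. The blocks are independent given $Z$. On this event, therefore, each of $\{V(R)=0\}$ and $\{V(R)\ge d/100\}$ has posterior probability at least $c_0$. Every estimator then errs by at least $d/200$ with posterior probability at least $c_0$. $\square$

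Thus, for independent tests, there is a rule with about $k^{2/3}$ discoveries whose FDP cannot be estimated. By Corollary 5.1(b), the FDP of every rule with of order $s$ discoveries can be estimated once $s\ge m^ck^{3/4}$. The critical exponent between $2/3$ and $3/4$ remains to be found.

## APPENDIX

**Algorithm for the estimator of Theorem 4.1.**

STEP 0. Draw $i^*$ uniformly from $\{0,\dots,n-1\}$. Set $Y^0=Z$ and $A=(1,\dots,1)$.

STEP 1. For $i=1,\dots,i^*$, make a move from $Y^{i-1}$. Record $X^i$, $Y^i$ and $r(Y^i)$.

STEP 2. For $i=i^*,\dots,1$, in decreasing order, replace $A$ by the projection onto $\mathcal C_k$ of $A+\gamma\{X^i-\langle r(Y^i),A\rangle\}r(Y^i)$.

STEP 3. Report $\langle r(Z),A\rangle$.
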